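\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\EAP}{E_\gamma^{\mathrm{AP}}}

\title[Axially symmetric stable solutions of the Alt-Phillips problem]
{Axially symmetric stable solutions of the Alt-Phillips problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Karakhanyan and Sanz-Perela on the
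one-dimensionality of axially symmetric stable solutions of the Alt-Phillips
problem in dimensions 3, 4, and 5. It rests on an identity for deformations
orthogonal to the axis, in which the potential cancels. No regularity of the
free boundary is needed, and the endpoints of the range of exponents are
covered as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given $\gamma\in(0,1)$ and a bounded domain $\Omega\subset\R^n$, consider the
Alt-Phillips energy
\begin{equation}\label{Eq:AP}
  \EAP[u]:=\int_\Omega\big(|\nabla u|^2+u^\gamma\chi_{\{u>0\}}\big)\d x,
  \qquad u\geq0.
\end{equation}
This paper concerns its global stable critical points (see
Section~\ref{Sec:Prelim} for the definition) that are \emph{axially symmetric}.
By this we mean that, in suitable coordinates $x=(x',x_n)\in\R^{n-1}\times\R$,
they depend only on $\tau:=|x'|$ and $x_n$.

Global solutions arise as blow-ups at free boundary points, and so their
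classification governs the regularity of $\partial\{u>0\}$. Minimizing cones in
the plane were classified by Alt and Phillips \cite{AP}. More recently,
Fern\'andez-Real \cite{FR} showed that classical stable cones in $\R^3$ are flat
when $\gamma\leq2/3$, while Savin and Yu \cite{SY} found singular minimizing
cones for $\gamma$ close to $1$. Under axial symmetry, and with no homogeneity
assumption, stable solutions were shown to be one-dimensional by
Fern\'andez-Real and Ros-Oton \cite{FRRO} for $\gamma=0$ and $n\leq5$, and by
Karakhanyan and Sanz-Perela \cite{KS} for $\gamma>0$ in the range recalled
below. Carducci and Tortone \cite{CT} treated negative exponents.

The central step in \cite{FRRO,KS} is an inequality for the radial derivative
$u_\tau$, of a type that goes back to Cabr\'e and Capella \cite{CC} and to
Cabr\'e and Ros-Oton \cite{CR}. We write it as
\begin{equation}\label{Eq:Key}
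  (n-2)\int_{\R^n}u_\tau^2\,\phi^2\d x
  \leq\int_{\R^n}u_\tau^2\,|\nabla(\tau\phi)|^2\d x
  \quad\text{for all axially symmetric }\phi\in C_c^\infty(\R^n).
\end{equation}
In \cite[Proposition~6.1]{KS} it is obtained in several stages. One passes to
$v=\beta u^{1/\beta}$, where $\beta=2/(2-\gamma)$, and computes the second
variation along fields $\varphi\nabla v/|\nabla v|^2$ to reach a general
stability inequality. This is then tested with multiples of $v_\tau$, using the
linearized equation and removing cut-offs at the axis and at the origin. The
argument needs the free boundary to be smooth away from the origin, and $v$ to
be smooth up to it \cite{RRO}. The approach of \cite{CT} also relies on higher
regularity at the free boundary.

Our main observation, Proposition~\ref{Prop:Identity}, is that \eqref{Eq:Key}
follows from the definition of stability by one change of variables. It holds
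for $H^1_{\rm loc}$ functions and for an arbitrary potential. From it we deduce
the following result.

\begin{theorem}\label{Th:Main}
Let $n\geq3$, $\gamma\in(0,2/3]$, and $\alpha:=2\gamma/(2-\gamma)$. Suppose that
\begin{equation}\label{Eq:Dim}
  2+(1-\sqrt{1-\alpha})^2\leq n\leq2+(1+\sqrt{1-\alpha})^2.
\end{equation}
Then every axially symmetric global stable critical point $u\geq0$ of
$\EAP[\cdot]$ is one-dimensional.
\end{theorem}

With strict inequalities in \eqref{Eq:Dim}, this is \cite[Theorem~1.1]{KS}. The
cases of equality, $(n,\alpha)=(3,1)$, $(4,2\sqrt2-2)$, and $(5,2\sqrt3-3)$, are
not covered there, and take one extra paragraph. For classical cones, the first
of them is contained in \cite{FR}.

To prove the theorem we deform $u$ along $\phi\,(x',0)$, rather than along its
gradient. If we subtract from the second variation a multiple of the first
variation along $\phi^2(x',0)$, which is zero, the potential disappears and what
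remains is \eqref{Eq:Key}. We then insert one explicit smooth function $\phi$,
cut off only at infinity. The Euler-Lagrange equation serves only to bound the
growth of $\nabla u$. We bypass the general stability inequality of \cite{KS},
which holds without symmetry and is not reproved here.

\subsection*{Organization of the paper}
Section~\ref{Sec:Prelim} contains the definitions and the growth bound.
Inequality \eqref{Eq:Key} is proved in Section~\ref{Sec:Stability}, and
Theorem~\ref{Th:Main} in Section~\ref{Sec:Classification}.

\section{Definitions and a preliminary estimate}\label{Sec:Prelim}

\subsection{Stable critical points}
Let $F$ be a Borel function, let $u\in H^1_{\rm loc}(\R^n)$ satisfy
$F(u)\in L^1_{\rm loc}(\R^n)$, and set $E[u]:=\int_\Omega(|\nabla u|^2+F(u))\d x$.
Given $\Phi\in C_c^\infty(\R^n;\R^n)$, take as $\Omega$ a ball containing its
support. For small $\varepsilon$, the map $T_\varepsilon(x):=x+\varepsilon\Phi(x)$
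is a diffeomorphism of $\Omega$, and we put
$u_\varepsilon:=u\circ T_\varepsilon^{-1}$. The first and second variations $L$
and $Q$ of $E$ at $u$ are the coefficients in the expansion
\begin{equation}\label{Eq:Expansion}
  E[u_\varepsilon]=E[u]+\varepsilon L(\Phi)+\varepsilon^2Q(\Phi)+O(\varepsilon^3),
\end{equation}
which one gets by changing variables through $T_\varepsilon$.

Our conventions are those of \cite[Section~2.1 and Proposition~3.1]{KS}. A
\emph{global critical point} of $\EAP[\cdot]$ is a function $u\geq0$ for which
$L\equiv0$, with $F(u)=u^\gamma\chi_{\{u>0\}}$, and which solves the free
boundary problem
\begin{equation}\label{Eq:EL}
  u\in C^1(\R^n),\qquad
  \Delta u=\frac\gamma2u^{\gamma-1}\ \text{ in }\{u>0\},\qquad
  \nabla u=0\ \text{ on }\{u=0\}.
\end{equation}
It is \emph{stable} if $Q(\Phi)\geq0$ for every $\Phi$. Nothing is assumed about
the set $\partial\{u>0\}$, which may be empty.

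\subsection{Growth of the gradient}
The next bound is known for minimizers \cite{AP} and for viscosity solutions
\cite{DS}, and in \cite{KS} the growth of $\nabla u$ is taken from the regularity
theory. To be self-contained we derive it from \eqref{Eq:EL}, by Bernstein's
method in the form used by Cheng and Yau \cite{CY}.

\begin{lemma}\label{Lemma:Growth}
Let $\gamma\in(0,1)$ and let $u\geq0$ satisfy \eqref{Eq:EL}. Then
$|\nabla u|^2\leq C_nu^\gamma$ in $\R^n$, with $C_n$ depending only on $n$. In
particular, for some constant $C$,
\begin{equation}\label{Eq:Growth}
  |\nabla u(x)|^2\leq C(1+|x|)^\alpha\quad\text{for all }x\in\R^n.
\end{equation}
\end{lemma}

\begin{proof}
The problem is invariant under $u\mapsto r^{-\beta}u(x_0+r\,\cdot)$, and so is
the quotient $|\nabla u|^2/u^\gamma$. Hence it suffices to bound $|\nabla u(0)|$
when $u(0)=1$. Set
\[
  g(t):=1+t+t^\gamma,\qquad w:=\int_0^u\frac{\d t}{g(t)},\qquad
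  q:=|\nabla w|^2=\frac{|\nabla u|^2}{g(u)^2}.
\]
The function $q$ is continuous, vanishes on $\{u=0\}$, and is smooth in
$\{u>0\}$. In this last set we evaluate $g,g',g''$ at $u$, so that $g\geq1$,
$g'\geq1$, and $g''\leq0$. Since $\Delta u=(g'-1)/2$ and $\nabla u=g\nabla w$,
\[
  \Delta w=\frac{g'-1}{2g}-g'q,\qquad
  \nabla w\cdot\nabla\Delta w
  =-g''q\Big(gq-\frac12\Big)-\frac{g'(g'-1)}{2g}\,q-g'\,\nabla w\cdot\nabla q.
\]
Where $q\geq1$, we have $|\Delta w|\geq g'q/2$ and $-g''q(gq-1/2)\geq0$. At such
points, therefore,
\begin{equation}\label{Eq:Bochner}
  \Delta q=2|D^2w|^2+2\nabla w\cdot\nabla\Delta w
  \geq\frac{(g')^2q^2}{2n}-(g')^2q-2g'\sqrt q\,|\nabla q|.
\end{equation}

Let $\xi:=1-|x|^2$ and $M:=\max_{\overline{B_1}}\xi^2q$. If $M>1$, the maximum is
attained at a point of $B_1\cap\{u>0\}$ where $q>1$. There $\log q+2\log\xi$ has
zero gradient and nonpositive Laplacian, whence
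\[
  \frac{|\nabla q|}{q}\leq\frac4\xi,\qquad
  \frac{\Delta q}{q}\leq\frac{6|\nabla\xi|^2}{\xi^2}+\frac{4n}{\xi}
  \leq\frac{24+4n}{\xi^2}.
\]
Multiplying \eqref{Eq:Bochner} by $\xi^2/((g')^2q)$ and using $g'\geq1$, we get
$M/(2n)\leq25+4n+8\sqrt M$. Thus $M$ is bounded in terms of $n$, and so is
$|\nabla u(0)|^2=9q(0)\leq9M$.

Finally, $|\nabla u|^2\leq C_nu^\gamma$ implies that $u^{1-\gamma/2}=u^{1/\beta}$
is globally Lipschitz. As $\alpha=\beta\gamma$, \eqref{Eq:Growth} follows.
\end{proof}

\section{The stability condition for axially symmetric functions}
\label{Sec:Stability}

In this section we prove \eqref{Eq:Key}. From now on we write
\[
  m:=n-2\geq1,\qquad X:=(x',0),\qquad e_\tau:=X/\tau.
\]

\begin{proposition}\label{Prop:Identity}
Let $F$ be a Borel function, and let $u\in H^1_{\rm loc}(\R^n)$ be axially
symmetric with $F(u)\in L^1_{\rm loc}(\R^n)$. Then, for every axially symmetric
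$\phi\in C_c^\infty(\R^n)$,
\begin{equation}\label{Eq:Identity}
  Q(\phi X)-\frac m2L(\phi^2X)
  =\int_{\R^n}u_\tau^2\big(|\nabla(\tau\phi)|^2-m\phi^2\big)\d x.
\end{equation}
In particular, \eqref{Eq:Key} holds if $L\equiv0$ and $Q\geq0$.
\end{proposition}

\begin{proof}
Take $\Phi=\phi X$, which is smooth also on the axis, and set
\[
  \eta:=\tau\phi,\qquad h:=|\nabla u|^2+F(u),\qquad V:=h\,e_\tau-2u_\tau\nabla u.
\]
Note that $\nabla\eta$ is bounded. The map $T_\varepsilon$ leaves $e_\tau$ and
$x_n$ unchanged and sends $\tau$ to
$\tau+\varepsilon\eta=\tau(1+\varepsilon\phi)$. Since the volume element in
cylindrical coordinates is $\tau^m\d\tau\d\sigma\d x_n$, its Jacobian is
$(1+\varepsilon\phi)^m(1+\varepsilon\eta_\tau)$.

Let $p:=(\nabla u_\varepsilon)\circ T_\varepsilon$. Differentiating
$u(\tau,x_n)=u_\varepsilon(\tau+\varepsilon\eta,x_n)$ gives
$\nabla u=p+\varepsilon(p\cdot e_\tau)\nabla\eta$. The $e_\tau$ component of this
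relation is $u_\tau=(1+\varepsilon\eta_\tau)\,p\cdot e_\tau$, and hence
\[
  p=\nabla u-\frac{\varepsilon u_\tau}{1+\varepsilon\eta_\tau}\nabla\eta.
\]
Changing variables, we obtain the exact formula
\begin{align*}
  E[u_\varepsilon]
  &=\int_\Omega(1+\varepsilon\phi)^m(1+\varepsilon\eta_\tau)\big(|p|^2+F(u)\big)\d x\\
  &=\int_\Omega(1+\varepsilon\phi)^m
    \Big(h+\varepsilon V\cdot\nabla\eta
    +\varepsilon^2\frac{u_\tau^2|\nabla\eta|^2}{1+\varepsilon\eta_\tau}\Big)\d x.
\end{align*}
The coefficients of $\varepsilon$ and $\varepsilon^2$ are
\begin{align}
  L(\phi X)&=\int_{\R^n}\big(m\phi h+V\cdot\nabla(\tau\phi)\big)\d x,\label{Eq:L}\\
  Q(\phi X)&=\int_{\R^n}\Big(\frac{m(m-1)}2\phi^2h+m\phi\,V\cdot\nabla\eta
    +u_\tau^2|\nabla\eta|^2\Big)\d x.\label{Eq:Q}
\end{align}
Now apply \eqref{Eq:L} with $\phi^2$ in place of $\phi$. Since
$\nabla(\tau\phi^2)=2\phi\nabla\eta-\phi^2e_\tau$ and $V\cdot e_\tau=h-2u_\tau^2$,
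\[
  \frac m2L(\phi^2X)=\int_{\R^n}\Big(\frac{m(m-1)}2\phi^2h
  +m\phi\,V\cdot\nabla\eta+mu_\tau^2\phi^2\Big)\d x.
\]
Subtracting this from \eqref{Eq:Q} gives \eqref{Eq:Identity}.
\end{proof}

\begin{remark}
The cancellation has a simple explanation. Adding an acceleration field to a
deformation changes the second variation by a first variation, as is well known
(see, e.g., \cite{Le}). The left-hand side of \eqref{Eq:Identity} corresponds to
the deformation $\tau^{n-1}\mapsto\tau^{n-1}(1+(n-1)\varepsilon\phi)$. Its
Jacobian is affine in $\varepsilon$, so $\int F(u)\d x$ contributes nothing at
second order.
\end{remark}

\begin{remark}
For cones, stability is often required only away from the vertex. This is
enough: \eqref{Eq:Key} holds as soon as $L(\Phi)=0$ and $Q(\Phi)\geq0$ for fields
supported off the axis. Indeed, let $\vartheta$ be smooth, equal to $0$ near $0$
and to $1$ on $[1,\infty)$, and use $\phi\,\vartheta(\tau/\delta)$ in place of
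$\phi$. The gradients of $\tau\phi\,\vartheta(\tau/\delta)$ are uniformly
bounded, so we may let $\delta\to0$ by dominated convergence.
\end{remark}

\section{Classification of axially symmetric stable solutions}
\label{Sec:Classification}

It remains to choose $\phi$ in \eqref{Eq:Key}. As in \cite{FRRO,KS} we use a
negative power, but ours is smooth and has exactly the critical exponent.

\begin{proof}[Proof of Theorem~\ref{Th:Main}]
Let $b:=1+\sqrt m\geq2$, so that $b^2-2b=m-1$. Condition \eqref{Eq:Dim} says that
$|\sqrt m-1|\leq\sqrt{1-\alpha}$, that is,
\begin{equation}\label{Eq:Exponent}
  n+\alpha-2b=(\sqrt m-1)^2-(1-\alpha)\leq0,
\end{equation}
and this inequality is strict when those in \eqref{Eq:Dim} are. Below, $C$
denotes constants that depend only on $n$, $\gamma$, and $u$.

\smallskip
\underline{Step 1:} The test function. Set
\[
  \rho:=\Big(1+\tau^2+\frac{x_n^2}2\Big)^{1/2},\qquad \psi:=\rho^{-b},\qquad
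  s:=\frac{\tau^2}{\rho^2}\in[0,1).
\]
Then $\partial_\tau(\tau\psi)=(1-bs)\psi$ and
$\partial_{x_n}(\tau\psi)=-b\tau x_n\psi/(2\rho^2)$. Since
$1-s\geq x_n^2/(2\rho^2)$,
\[
  (1-bs)^2=1+(m-1)s-b^2s(1-s)\leq m-\frac{b^2\tau^2x_n^2}{2\rho^4}.
\]
Adding the squares of the two derivatives and using $b^2/4\geq1$, we get
\begin{equation}\label{Eq:Psi}
  |\nabla(\tau\psi)|^2\leq m\psi^2-W,\qquad
  \text{where }W:=\tau^2x_n^2\,\rho^{-2b-4}.
\end{equation}

\underline{Step 2:} Conclusion when \eqref{Eq:Exponent} is strict. For $R\geq1$,
let $\zeta\in C_c^\infty(B_{2R})$ be radial, with $\zeta\equiv1$ in $B_R$,
$0\leq\zeta\leq1$, and $|\nabla\zeta|\leq C/R$. Take $\phi=\psi\zeta$. Both terms
of $\nabla(\tau\phi)=\zeta\nabla(\tau\psi)+\tau\psi\nabla\zeta$ are bounded by
$CR^{-b}$ in $A_R:=B_{2R}\setminus B_R$, and the second one vanishes elsewhere.
Thus, by \eqref{Eq:Psi},
\[
  |\nabla(\tau\phi)|^2\leq m\phi^2-\zeta^2W+CR^{-2b}\chi_{A_R}.
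\]
Inequality \eqref{Eq:Key}, which holds by Proposition~\ref{Prop:Identity}, and the
bound \eqref{Eq:Growth} now give
\begin{equation}\label{Eq:Final}
  \int_{B_R}Wu_\tau^2\d x\leq CR^{-2b}\int_{A_R}u_\tau^2\d x\leq CR^{\,n+\alpha-2b}.
\end{equation}
If $n+\alpha<2b$, we let $R\to\infty$. As $W>0$ almost everywhere, we find
$u_\tau\equiv0$, and so $u$ depends only on $x_n$. This completes the proof in the
range of \cite{KS}.

\smallskip
\underline{Step 3:} The endpoints. If $n+\alpha=2b$, then \eqref{Eq:Final} shows
that $Wu_\tau^2\in L^1(\R^n)$. Fix $\delta\in(0,1)$. The part of $A_R$ where
$\min\{\tau,|x_n|\}\leq\delta R$ has measure at most $C\delta R^n$, and on the
rest of $A_R$ we have $W\geq\delta^4R^{-2b}/C$. Using \eqref{Eq:Growth} on the
first part,
\[
  R^{-2b}\int_{A_R}u_\tau^2\d x\leq C\delta+C\delta^{-4}\int_{A_R}Wu_\tau^2\d x.
\]
The last integral tends to $0$ as $R\to\infty$. Since $\delta$ is arbitrary, the
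middle term of \eqref{Eq:Final} tends to $0$, and again $u_\tau\equiv0$.
\end{proof}

\begin{remark}
This proof uses only \eqref{Eq:Key}, \eqref{Eq:Growth}, and \eqref{Eq:Exponent},
and for $\alpha=0$ the last condition reads $n\leq6$. Hence, for $3\leq n\leq6$,
every globally Lipschitz axially symmetric function satisfying \eqref{Eq:Key} is
one-dimensional. This applies to the Alt-Caffarelli and semilinear problems of
\cite{FRRO}, where $n=6$ was not reached. For classical solutions of the
Alt-Caffarelli problem, the recent preprint \cite{LZ} treats $n=5,6$ with no
symmetry assumption.
\end{remark}

\begin{thebibliography}{FRRO19}

\bibitem[AP86]{AP}
H.~W. Alt and D.~Phillips,
\emph{A free boundary problem for semilinear elliptic equations},
J. Reine Angew. Math. \textbf{368} (1986), 63--107.

\bibitem[CC06]{CC}
X.~Cabr\'e and A.~Capella,
\emph{Regularity of radial minimizers and extremal solutions of semilinear
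elliptic equations}, J. Funct. Anal. \textbf{238} (2006), 709--733.

\bibitem[CRO13]{CR}
X.~Cabr\'e and X.~Ros-Oton,
\emph{Regularity of stable solutions up to dimension 7 in domains of double
revolution}, Comm. Partial Differential Equations \textbf{38} (2013), 135--154.

\bibitem[CT26]{CT}
M.~Carducci and G.~Tortone,
\emph{Smoothness and stability in the Alt-Phillips problem},
Math. Ann. \textbf{394} (2026); arXiv:2507.10336.

\bibitem[CY75]{CY}
S.~Y. Cheng and S.~T. Yau,
\emph{Differential equations on Riemannian manifolds and their geometric
applications}, Comm. Pure Appl. Math. \textbf{28} (1975), 333--354.

\bibitem[DSS21]{DS}
D.~De~Silva and O.~Savin,
\emph{On certain degenerate one-phase free boundary problems},
SIAM J. Math. Anal. \textbf{53} (2021), 649--680.

\bibitem[FR26]{FR}
X.~Fern\'andez-Real,
\emph{Classification of blow-ups for the Alt-Phillips problem in three
dimensions}, arXiv:2606.00538.

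\bibitem[FRRO19]{FRRO}
X.~Fern\'andez-Real and X.~Ros-Oton,
\emph{On global solutions to semilinear elliptic equations related to the
one-phase free boundary problem},
Discrete Contin. Dyn. Syst. \textbf{39} (2019), 6945--6959.

\bibitem[KSP26]{KS}
A.~Karakhanyan and T.~Sanz-Perela,
\emph{Stable cones in the Alt-Phillips free boundary problem},
Calc. Var. Partial Differential Equations \textbf{65} (2026), Paper No.~83.
Statement numbers refer to arXiv:2403.13059.

\bibitem[Le11]{Le}
N.~Q. Le,
\emph{On the second inner variation of the Allen-Cahn functional and its
applications}, Indiana Univ. Math. J. \textbf{60} (2011), 1843--1856.

\bibitem[LZ26]{LZ}
Z.~Long and J.~Zhou,
\emph{Global rigidity and the Hessian energy identity for the one-phase
Bernoulli problem}, arXiv:2611.22799.

\bibitem[RRO25]{RRO}
D.~Restrepo and X.~Ros-Oton,
\emph{$C^\infty$ regularity in semilinear free boundary problems},
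Math. Ann. (2025).

\bibitem[SY25]{SY}
O.~Savin and H.~Yu,
\emph{Stable and minimizing cones in the Alt-Phillips problem},
arXiv:2502.18192.

\end{thebibliography}

\end{document}
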